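\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{algorithm}{section}

\newcommand{\lat}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\adm}{\mathrm{adm}}

\title{DR-Submodular Maximization on Distributive Lattices\\
under Multiple Knapsack Constraints\\
--- A Short Proof by a Discrete Greedy Algorithm ---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maehara, Nakashima, and Yamaguchi showed that a monotone DR-submodular function
on a finite distributive lattice can be maximized within a factor of
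$(1-\epsilon)(1-1/e)$ under a constant number of order-consistent knapsack
constraints. Their proof develops a continuous greedy algorithm on a median
complex and rounds its output at random. We give a short, self-contained proof
that stays inside the lattice: guess an ideal of constant size, and extend it
greedily with multiplicative weights on the knapsacks. The argument needs no
continuous relaxation, rounding, or probability, and the resulting algorithm is
deterministic.
\end{abstract}

\section{Introduction}

\subsection{Problem and Result}

Let $\lat$ be a finite distributive lattice. We view $\lat$ as the family of
ideals of its poset $P$ of join-irreducible elements, and put $n=|P|$
(Section~\ref{sec:prelim} recalls the definitions). For each $\lambda$ in an
index set $\Lambda$ of constant size $d\ge1$, we are given a budget
$b_\lambda\ge0$ and a cost $c_\lambda\colon P\to\R_+$. The costs are
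\emph{order-consistent}: $p\le q$ implies $c_\lambda(p)\le c_\lambda(q)$.
Given a monotone DR-submodular function $f\colon\lat\to\R_+$, the task is to
solve
\begin{equation}\label{eq:problem}
\begin{array}{ll}
\text{maximize} & f(X)\\
\text{subject to} & X\in\lat,\quad
  \sum_{p\in X}c_\lambda(p)\le b_\lambda\quad(\lambda\in\Lambda).
\end{array}
\end{equation}
The poset is given explicitly and $f$ by a value oracle. As usual for a
multiplicative guarantee, $f$ is nonnegative; for a real-valued $f$, the
guarantee applies to $f-f(\emptyset)$.

We prove the main theorem of Maehara, Nakashima, and Yamaguchi~\cite{MNY},
with a deterministic algorithm in place of their randomized one.

\begin{theorem}\label{thm:main}
For every fixed $\epsilon>0$, a deterministic polynomial-time algorithm finds a
feasible solution of \eqref{eq:problem} whose value is at least
$(1-\epsilon)(1-1/e)$ times the optimum.
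\end{theorem}

\begin{example}
If $P$ is an antichain, then \eqref{eq:problem} is monotone submodular set
function maximization under $d$ arbitrary knapsack constraints. If $P$ is a
disjoint union of chains, then $\lat$ is a box in the integer lattice, and each
constraint bounds a separable, convex, nondecreasing function.
\end{example}

\subsection{Background and Motivation}

For monotone submodular set functions, the factor $1-1/e$ is achieved under a
cardinality constraint~\cite{NWF} and under one knapsack constraint~\cite{Svi},
and it cannot be improved with polynomially many queries~\cite{NW}. Kulik,
Shachnai, and Tamir~\cite{KST} obtained $(1-\epsilon)(1-1/e)$ for a constant
number of knapsacks by rounding a solution of the multilinear relaxation. Azar
and Gamzu~\cite{AG} obtained this factor by a greedy algorithm with
multiplicative weights, provided that every cost is an
$O(\epsilon^2/\log d)$ fraction of its budget.

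On distributive lattices, Gottschalk and Peis~\cite{GP} obtained $1-1/e$ under a
cardinality constraint. They also showed, under a complexity assumption, that a
single knapsack with arbitrary costs admits no constant factor. For a single
order-consistent knapsack, Nakashima and Maehara~\cite{NM} gave a greedy
algorithm with factor $(1-1/e)/2$, on more general lattices.

The only earlier proof that we know of the factor in Theorem~\ref{thm:main} is
that of~\cite{MNY}. It relaxes $\lat$ to a median complex, constructs special
curves in this complex by convex flow optimization, and shows that the
multilinear extension is concave along the increasing ones. It then runs a
continuous greedy algorithm and adapts the rounding of~\cite{KST}, with two
levels of enumeration, tail bounds, and a repair step. That construction also
answers a separate question, namely how to extend the continuous greedy method
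to lattices. Our purpose is to show that the approximation theorem does not
depend on it.

\subsection{Proof Outline}

The obstacle on a lattice is that an element $q$ of the optimal solution may not
be addable to the current ideal $X$. However, some element below $q$ is addable.
It costs no more than $q$ in any knapsack, and its gain bounds the contribution
of $q$ (Lemma~\ref{lem:marginal}). Many elements $q$ may lead to the same
addable element. This is harmless for an algorithm that only compares ratios of
gain to cost.

Starting from an ideal $T$, we therefore add elements by this ratio, using only
elements that are small relative to the budgets left by $T$. The $d$ costs are
merged into one by multiplicative weights. A single potential function shows
that by the time some knapsack is full, the gap to the target value has shrunk
by a factor of nearly $e$ (Section~\ref{sec:greedy}). Only a constant number of
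optimal elements fail to be small, and a suitable $T$ of constant size makes
their contribution negligible (Section~\ref{sec:enum}).

The ingredients have known sources. The greedy rule and the comparison of the
total weight with the remaining gap are adapted from Azar and Gamzu~\cite{AG}.
Guessing valuable elements and then discarding those that are large for the
residual budgets follows Chekuri, Vondr\'ak, and
Zenklusen~\cite[Section~5]{CVZ}, who build on~\cite{KST}. Passing to an addable
element below a given one underlies the greedy algorithms of~\cite{GP,NM} and the
push-down step of~\cite{MNY}. Our contribution is to combine these ideas into a
direct proof of Theorem~\ref{thm:main}. Everything we use from them is proved
below.

\subsection{Other Related Work}

On the integer lattice, Soma and Yoshida~\cite{SY} gave
$(1-1/e-\epsilon)$-approximations for several constraints, and Ene and
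Nguyen~\cite{EN} reduced DR-submodular problems to set function problems.
Recently, Chen, Gao, Jiang, and Yang~\cite{CGJY} combined enumeration, deletion
of large elements, and a greedy rule with weighted costs to obtain a randomized
$(1/2-\epsilon)$-approximation for $k$-submodular maximization under several
knapsacks. These works do not treat general distributive lattices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Distributive Lattice}

A set $X\subseteq P$ is an \emph{ideal} if $p\le q\in X$ implies $p\in X$. By
Birkhoff's theorem~\cite{Bir}, a finite distributive lattice is isomorphic to the
family of ideals of its poset of join-irreducible elements, ordered by inclusion.
This is the identification made above. An ideal is \emph{feasible} if it
satisfies the constraints of \eqref{eq:problem}. For a function $c$ on elements
and a set $S$, we write $c(S)=\sum_{p\in S}c(p)$.

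An element $p\notin X$ is \emph{admissible} to an ideal $X$ if $X+p:=X\cup\{p\}$
is an ideal. Let $\adm(X)$ be the set of these elements. For each $q\notin X$,
fix a minimal element $\pi_X(q)$ of $\{p\in P\setminus X: p\le q\}$. Then
\[
\pi_X(q)\in\adm(X)\qquad\text{and}\qquad \pi_X(q)\le q .
\]

\subsection{DR-Submodular Function}

For $p\in\adm(X)$, write $f_X(p)=f(X+p)-f(X)$. The function $f$ is
\emph{monotone} if $f(X)\le f(Y)$ for all ideals $X\subseteq Y$. It is
\emph{DR-submodular}~\cite{GP}, \cite[Section~1.1]{MNY} if, for all ideals
$X\subseteq Y$,
\begin{equation}\label{eq:DR}
f_X(p)\ge f_Y(q)\qquad\text{whenever } p\in\adm(X),\ q\in\adm(Y),\ p\le q .
\end{equation}

\begin{lemma}\label{lem:marginal}
If $f$ is monotone and DR-submodular, then any ideals $X$ and $Y$ satisfy
\[
f(Y)-f(X)\le\sum_{q\in Y\setminus X}f_X(\pi_X(q)).
\]
\end{lemma}

\begin{proof}
Add the elements of $Y\setminus X$ to $X$ one at a time, along a linear extension
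of $P$. Since $Y$ is an ideal, each $q$ is admissible when it is added, and by
\eqref{eq:DR} it increases $f$ by at most $f_X(\pi_X(q))$. The final value is
$f(X\cup Y)\ge f(Y)$.
\end{proof}

\section{Greedy Algorithm over Distributive Lattice}\label{sec:greedy}

Fix an integer $k\ge2+\ln d$ and a feasible ideal $T$, and let
$r_\lambda=b_\lambda-c_\lambda(T)$ be the residual budgets. Call $p\in P$
\emph{small} if $c_\lambda(p)\le r_\lambda/k^2$ for all $\lambda$. For small
$p$, define
\[
a_\lambda(p)=c_\lambda(p)/r_\lambda\in[0,1/k^2],\qquad\text{with } 0/0=0 .
\]
By order-consistency, if $q$ is small and $p\le q$, then $p$ is small and
$a_\lambda(p)\le a_\lambda(q)$ for all $\lambda$.

\paragraph{Overview of the algorithm}
Algorithm~\ref{alg:greedy} keeps a weight $w_\lambda$ that grows as knapsack
$\lambda$ fills. The price $\theta(p)$ of an element is the weighted average of
its normalized costs. Each iteration takes the small admissible element with the
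best ratio of gain to price. The set $X$ is a feasible ideal throughout.

\begin{algorithm}[ht]
\caption{Greedy extension of a feasible ideal $T$}\label{alg:greedy}
\begin{algorithmic}[1]
\State $X\gets T$, and $w_\lambda\gets1$ for all $\lambda\in\Lambda$.
\While{$\adm(X)$ contains a small element}
  \State Let $W=\sum_\lambda w_\lambda$, and let
         $\theta(q)=\sum_\lambda w_\lambda a_\lambda(q)/W$ for each small $q$.
  \State Choose a small $p\in\adm(X)$ maximizing $f_X(p)/\theta(p)$
         (read as $+\infty$ if $\theta(p)=0$).
  \State If $X+p$ is infeasible, \Return $X$.\label{line:full}
  \State $X\gets X+p$, and $w_\lambda\gets(1+k\,a_\lambda(p))\,w_\lambda$
         for all $\lambda\in\Lambda$.
\EndWhile
\State \Return $X$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:greedy}
Let $\OPT$ be an optimal solution and let $\tau\ge0$. Suppose that
$T\subseteq\OPT$ and $f_T(p)\le\tau$ for all $p\in\adm(T)\cap\OPT$. Then the
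output $X$ of Algorithm~\ref{alg:greedy} satisfies
\[
f(X)\ge\Bigl(1-\frac{2+\ln d}{k}\Bigr)\Bigl(1-\frac1e\Bigr)V,
\qquad\text{where } V=f(\OPT)-dk^2\tau .
\]
\end{theorem}

We work under these hypotheses for the rest of the section, and call
$g(X)=V-f(X)$ the \emph{gap}.

\begin{lemma}\label{lem:step}
If the current ideal $X$ has $g(X)>0$, then $\adm(X)$ contains a small element,
and the chosen element $p$ satisfies $f_X(p)\ge\theta(p)\,g(X)$.
\end{lemma}

\begin{proof}
Split $\OPT\setminus X$ into the set $S$ of its small elements and the remainder
$B$. For each $\lambda$ we have $c_\lambda(\OPT\setminus X)\le
c_\lambda(\OPT\setminus T)\le r_\lambda$. Hence $a_\lambda(S)\le1$, and fewer than
$k^2$ elements of $\OPT\setminus X$ have $c_\lambda$-cost above $r_\lambda/k^2$.
Consequently,
\[
\theta(S)\le1\qquad\text{and}\qquad |B|\le dk^2 .
\]
For $q\in B$, the element $u=\pi_X(q)$ lies in $\OPT\setminus T$, so
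$\pi_T(u)\in\adm(T)\cap\OPT$. By \eqref{eq:DR},
$f_X(u)\le f_T(\pi_T(u))\le\tau$. Lemma~\ref{lem:marginal} with $Y=\OPT$ now
gives
\begin{equation}\label{eq:gap}
g(X)=f(\OPT)-f(X)-dk^2\tau\le\sum_{q\in S}f_X(\pi_X(q)).
\end{equation}
Thus $S\neq\emptyset$, and $\pi_X(q)$ is small and admissible for every $q\in S$.

If $\theta(p)=0$, the claimed inequality follows from monotonicity. Otherwise the
maximum ratio $\rho=f_X(p)/\theta(p)$ is finite, and
$f_X(\pi_X(q))\le\rho\,\theta(\pi_X(q))\le\rho\,\theta(q)$ for every $q\in S$.
So \eqref{eq:gap} yields $g(X)\le\rho\,\theta(S)\le\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
If the output has $g(X)\le0$, then $f(X)\ge\max\{V,0\}$ and we are done.
Otherwise, by monotonicity, the gap is positive throughout the run.

Adding $p$ multiplies the total weight $W$ by $1+k\theta(p)\le e^{k\theta(p)}$.
By Lemma~\ref{lem:step}, it multiplies the gap by at most
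$1-\theta(p)\le e^{-\theta(p)}$. Therefore \emph{the potential $W\cdot g(X)^k$
never increases}. Since $0<g(T)\le V$, at termination we have
\begin{equation}\label{eq:potential}
W\cdot g(X)^k\le d\,V^k .
\end{equation}

By Lemma~\ref{lem:step}, the algorithm stopped in line~\ref{line:full}. So
$c_\lambda(X\setminus T)+c_\lambda(p)>r_\lambda$ for some $\lambda$. All the
elements involved are small, which forces $r_\lambda>0$ and
$a_\lambda(X\setminus T)>1-1/k^2$. Using
$\ln(1+t)\ge t-t^2\ge(1-1/k)\,t$ for $0\le t\le1/k$, we obtain
\[
\ln W\ge\ln w_\lambda=\sum_{u\in X\setminus T}\ln\bigl(1+k\,a_\lambda(u)\bigr)
\ge(k-1)\,a_\lambda(X\setminus T)\ge k-2 .
\]
Put $s=1-(2+\ln d)/k\in[0,1]$. Then \eqref{eq:potential} gives
$g(X)\le(de^{2-k})^{1/k}\,V=e^{-s}V$. By the concavity of $1-e^{-s}$ in $s$, we
conclude that $f(X)\ge(1-e^{-s})V\ge s\,(1-1/e)V$.
\end{proof}

\section{Partial Enumeration}\label{sec:enum}

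We may assume $\epsilon<1$. Let $k=\lceil(3+\ln d)/\epsilon\rceil$. The complete
algorithm is as follows.

\begin{algorithm}[ht]
\caption{Main algorithm}\label{alg:main}
\begin{algorithmic}[1]
\State Run Algorithm~\ref{alg:greedy} from every feasible ideal $T$ with
       $|T|\le dk^3$.
\State \Return an output of maximum value.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:main} is deterministic and returns a feasible ideal, since
$T=\emptyset$ is always tried. There are at most $(n+1)^{dk^3}$ subsets of $P$ to
examine. Each run of Algorithm~\ref{alg:greedy} has at most $n$ iterations and
makes $O(n^2)$ oracle calls. Each weight is a product of at most $n$ factors
$1+k\,a_\lambda(p)$, so for rational input all numbers have polynomial size.
Hence the running time is polynomial for fixed $d$ and $\epsilon$.

If $f(\OPT)=0$, every feasible ideal is optimal. Otherwise put
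$\tau=f(\OPT)/(dk^3)>0$, and choose
\[
\text{an ideal } T\subseteq\OPT \text{ that maximizes } f(T)-\tau|T| .
\]
Comparing $T$ with $\emptyset$ gives $\tau|T|\le f(T)-f(\emptyset)\le f(\OPT)$.
So $|T|\le dk^3$, and the algorithm tries $T$. Comparing $T$ with $T+p$ gives
$f_T(p)\le\tau$ for all $p\in\adm(T)\cap\OPT$. Thus Theorem~\ref{thm:greedy}
applies with $V=(1-1/k)f(\OPT)$, and the run from $T$ returns an ideal $X$ with
\[
f(X)\ge\Bigl(1-\frac{2+\ln d}{k}\Bigr)\Bigl(1-\frac1k\Bigr)
\Bigl(1-\frac1e\Bigr)f(\OPT)
\ge(1-\epsilon)\Bigl(1-\frac1e\Bigr)f(\OPT).\qedhere
\]
\end{proof}

\end{document}
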